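\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dbar}{\overline{d}}
\newcommand{\arr}{ARRIVAL}

\title{An elementary polynomial-time algorithm for \arr}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In the \arr\ problem, a train leaves each vertex of a directed graph
  alternately along two edges, and we ask where it ends up. G\"artner,
  Haslebacher and Hoang showed how to answer this in time
  $2^{O(\sqrt{n}\log n)}$ on $n$ vertices, and Fan and Kim recently
  achieved polynomial time. We give a short combinatorial proof of
  polynomial time, and hence of the subexponential bound. We cut the
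  departures from each vertex into blocks, sort every block, run the
  train, and halve the blocks that it used last. After $O(n^2)$
  repetitions, we have the answer. The proof needs neither a fixed
  point theorem nor linear algebra.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Picture a railway network in which every switch flips as soon as a
train has passed over it. A single train sets out from a given origin
and travels until it reaches one of two destinations. \arr\ asks which
one this will be. The journey can be exponentially long, so the
challenge is to predict its end without following it step by step.

Dohrau et al.~\cite{Dohrau2017} posed the problem and placed it in
$\mathsf{NP}\cap\mathsf{coNP}$. This was later sharpened to
$\mathsf{UP}\cap\mathsf{coUP}$~\cite{Gaertner2018}. The first
subexponential algorithm is due to G\"artner, Haslebacher and
Hoang~\cite{GHH2021}. Their main theorem says that an instance with
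$n$ vertices can be decided in time $O(p(n)n^{1.633\sqrt{n}})$, where
$p$ is a polynomial. To prove it, they select a small set of vertices
by ball growing, guess how often each of them is visited, and test a
guess by simulating many trains. The guesses are steered by an
algorithm for Tarski fixed points~\cite{FPS2022}.
Haslebacher~\cite{Haslebacher2025} recovered the bound
$2^{O(\sqrt{n}\log n)}$ with nested binary searches, and Ghorbani,
Lopes and Mnich lowered it to $2^{O(n^{1/3}\log^{2/3}n)}$ (see the
account in~\cite[Section~1.1]{FanKim2026}).

The work closest to ours is the recent polynomial-time algorithm of
Fan and Kim~\cite{FanKim2026}. They let each switch split a
real-valued flow evenly, except during selected periods in which it
follows the true rule. They solve this modified instance, restore the
true rule in the periods where the solution lies, and repeat. Their
key observation is that a wrong solution must, at some vertex, lie in
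the same unrestored period as the right one. To carry this out, they
discount the flow so that Banach's theorem applies, follow a path of
fixed points through a sequence of linear systems, bound the sizes of
the resulting fractions, and prove a rounding lemma that removes the
discount again.

In this paper, we give a simpler proof that \arr\ can be decided in
polynomial time. In particular, this proves the main theorem
of~\cite{GHH2021}. The scheme of solving a modified instance and
refining it where the solution lies is taken from Fan and Kim, and our
Theorem~\ref{thm:compare} is the counterpart of their key
observation~\cite[Lemma~3.1]{FanKim2026}.

What is new is the modified instance: we \emph{reorder} the departures
from a vertex within long blocks, and we refine by halving these
blocks. The modified instance is then again a single train on the same
graph, but with switches that rarely flip. We solve it by running the
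train and skipping repeated laps, and we compare it with the original
by counting how often the two trains cross a cut. All numbers are
integers, and no result from the literature is needed.

\section{\arr}

We use the setting of~\cite{GHH2021}. An \emph{\arr\ instance}
$A=(V,o,d,\dbar,s_{even},s_{odd})$ consists of a set $V$ of $n$
vertices, an origin $o\in V$, two destinations $d,\dbar\notin V$, and
successor functions $s_{even},s_{odd}:V\to V\cup\{d,\dbar\}$. Its
\emph{switch graph} has an \emph{even edge} $(v,s_{even}(v))$ and an
\emph{odd edge} $(v,s_{odd}(v))$ for each $v\in V$. We regard these as
two edges even if their heads coincide. There is one more vertex $Y$,
the yard, whose only edge is $(Y,o)$. The instance is
\emph{terminating} if every $v\in V$ has a directed path to a
destination.

In the \emph{true run}, the train starts along $(Y,o)$. It leaves each
$v\in V$ alternately along the even and the odd edge, beginning with
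the even one, and it stops when it reaches a destination. To
\emph{decide} a terminating instance is to find this destination. We
first recall the standard bound on the number of visits
(cf.~\cite{Dohrau2017,GHH2021}).

\begin{lemma}\label{lem:visits}
  In a terminating instance, the true run visits every $v\in V$ fewer
  than $N:=2^{n+1}$ times. In particular, it ends at a destination.
\end{lemma}

\begin{proof}
  We show by induction that a vertex whose distance to $\{d,\dbar\}$
  is $m\leq n$ gets fewer than $2^{m+1}$ visits. A destination gets at
  most one. If $v\in V$ at distance $m$ got $2^{m+1}$ visits or more,
  then each of its successors would get at least $2^m$. But one of
  them is at distance $m-1$.
\end{proof}

From now on, we fix a terminating instance.

\section{SORTED RUNS}

\subsection{The idea}

We describe the switches by stacks, as in the work of Diaconis and
Fulton~\cite{DiaconisFulton1991}. Every $v\in V$ holds a stack of $N$
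\emph{tickets}. From top to bottom, the tickets alternately name the
even and the odd edge of $v$, beginning with the even one. The
destinations have empty stacks. After starting along $(Y,o)$, the
train always takes the top ticket at its current vertex and follows
the edge named there. It stops when it finds an empty stack. By
Lemma~\ref{lem:visits}, this is exactly the true run.

If the stacks consisted of a few long stretches of equal tickets, the
run would be easy to compute. We create such stretches by sorting
parts of the stacks. This may change the outcome. However, a train
that takes all tickets from a sorted part, or none, takes the same
tickets from it as it would without the sorting. So we expect trouble
only from the parts that are used last.

\subsection{Blocks}

\begin{definition}[Sorted Run]
  Suppose that every stack is cut into \emph{blocks} of consecutive
  tickets, and that all block sizes are powers of two. Within each
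  block, move the tickets for the even edge above those for the odd
  edge. The run of the train on the resulting stacks is the
  \emph{sorted run} for these blocks.
\end{definition}

Here is a stack with five blocks, before and after sorting. The top is
on the left, and $0$ and $1$ stand for the even and the odd edge.
\[
  01010101\mid 01\mid 0\mid 1\mid 0101
  \qquad\longrightarrow\qquad
  00001111\mid 01\mid 0\mid 1\mid 0011
\]

The sorted run is finite, since every step from a vertex of $V$ costs
a ticket. It ends either at a destination or at a vertex of $V$ where
it has already taken all $N$ tickets.

We call a block \emph{large} if it has at least two tickets. For
either run, the \emph{last block} at $v$ is the block from which the
run takes its final ticket at $v$. If the run takes no ticket at $v$,
it has no last block there.

\subsection{Comparing the two runs}

Let $x_e$ and $y_e$ be the numbers of times that the true run and the
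sorted run, respectively, traverse the edge $e$. We call $x$ and $y$
the \emph{profiles} of the runs, and we write $x^+(v)$ and $y^+(v)$
for the numbers of tickets that they take at $v$.

\begin{theorem}[Different profiles share a large last block]\label{thm:compare}
  Suppose that no large block is a last block of both the true run and
  the sorted run. Then $x=y$, and both runs end at the same
  destination.
\end{theorem}

\begin{proof}
  We first claim the following for every $v\in V$.
  \begin{itemize}
  \item[(a)] If $x^+(v)>y^+(v)$, then $x_e\geq y_e$ for both edges $e$
    out of $v$. The inequality is strict for the edge along which the
    true run leaves $v$ for the last time.
  \item[(b)] If $x^+(v)\leq y^+(v)$, then $x_e\leq y_e$ for both edges
    $e$ out of $v$.
  \end{itemize}
  For (a), let $B$ be the last block of the true run at $v$. The
  sorted run takes no ticket from $B$: otherwise $B$ would contain the
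  two positions $y^+(v)<x^+(v)$ and be a large last block of both
  runs. So the sorted run only takes tickets from the blocks above
  $B$. The true run takes all of these tickets, and its final ticket
  is an additional one. This proves (a). The same argument with the
  runs exchanged proves (b) if $x^+(v)<y^+(v)$. If $x^+(v)=y^+(v)$,
  then either no ticket is taken at $v$, or the common last block is a
  single ticket. Both runs then take exactly the same full blocks, and
  (b) follows.

  Now let $S=\{v\in V: x^+(v)>y^+(v)\}$. Both runs start outside $S$.
  They also end outside $S$, because $S$ contains no destination and
  no vertex with $y^+(v)=N$. Hence each run enters $S$ as often as it
  leaves $S$. Suppose that $S\neq\emptyset$. Then the true run visits
  $S$, and its very last departure from a vertex of $S$ is along an
  edge that leaves $S$. Using (a) for the first inequality, and (b)
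  together with $x_{(Y,o)}=y_{(Y,o)}=1$ for the second, we get
  \[
    \sum_{e\text{ leaves }S}x_e
    \;>\;\sum_{e\text{ leaves }S}y_e
    \;=\;\sum_{e\text{ enters }S}y_e
    \;\geq\;\sum_{e\text{ enters }S}x_e
    \;=\;\sum_{e\text{ leaves }S}x_e,
  \]
  a contradiction. So $S=\emptyset$, and (b) gives $x_e\leq y_e$ for
  all $e$. In particular, the sorted run traverses the final edge of
  the true run and therefore ends at the same destination.

  Since both runs are now known to end outside $V$, the whole argument
  also applies with the runs exchanged. This gives $y_e\leq x_e$ for
  all $e$.
\end{proof}

\subsection{Runtime}

We store a block by its first and last position in the stack. By an
\emph{operation}, we mean an addition, subtraction, comparison or
halving of $O(n)$-bit integers. Each operation takes time $O(n)$.

\begin{lemma}\label{lem:simulate}
  If there are $b$ blocks in total, then the profile and the end
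  vertex of the sorted run can be computed with $O(nb)$ operations.
\end{lemma}

\begin{proof}
  A sorted block is either a single ticket, determined by the parity
  of its position, or it consists of two halves of equal tickets. We
  call these single tickets and halves \emph{bundles}, and we
  represent each bundle by its edge and its number of remaining
  tickets. There are at most $2b$ bundles, so it suffices to show that
  with $O(n)$ operations, we can use up a bundle or finish the run.

  We move the train step by step until one of these two events occurs,
  but for at most $n$ steps. If neither occurs, then the train has
  repeated a vertex, and the edge named on top of each stack has not
  changed. So the train is on a simple cycle formed by these edges.
  Let $k$ be the smallest number of tickets left in a top bundle on
  this cycle. The train will next go around the cycle $k$ times. We
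  perform these laps at once, by subtracting $k$ from each top bundle
  on the cycle and adding $k$ to the traversal count of each cycle
  edge. This uses up a bundle.
\end{proof}

\section{POLYNOMIAL-TIME ALGORITHM FOR \arr}

We do not know the last blocks of the true run. But whenever the
sorted run goes wrong, Theorem~\ref{thm:compare} says that one of its
large last blocks is among them. Algorithm~\ref{algo:halving} (Halving
Procedure) therefore halves all large last blocks of the sorted run.
The cuts are always made in the original, alternating stacks, and
every round sorts the blocks afresh and starts with full stacks.

\begin{algorithm}[htb]
\DontPrintSemicolon
\KwIn{terminating \arr\ instance $A$ with $|V|=n$}
\KwOut{the destination of the true run}
let the stack of each $v\in V$ be a single block of size $N=2^{n+1}$\;
\Repeat{no block was cut in this round}{
  compute the sorted run for the current blocks\;
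  cut each large last block of this run into two blocks of equal size\;
}
\Return{the end vertex of the most recent sorted run}
\caption{Halving Procedure}
\label{algo:halving}
\end{algorithm}

\begin{theorem}\label{thm:main}
  Algorithm~\ref{algo:halving} (Halving Procedure) decides every
  terminating \arr\ instance with $|V|=n$ in time $O(n^7)$. In
  particular, such an instance can be decided in time
  $O(p(n)n^{1.633\sqrt{n}})$ for a polynomial $p$.
\end{theorem}

\begin{proof}
  Call a round \emph{productive} if it cuts a last block of the true
  run. The true run does not depend on the blocks: its last block at
  $v$ is the one containing the fixed position $x^+(v)$. This block
  initially has size $2^{n+1}$, so it can be halved at most $n+1$
  times. Hence there are at most $n(n+1)$ productive rounds, and the
  algorithm does not stop after any of them.

  Consider the first round that is not productive. No large block is a
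  last block of both runs in this round, as it would have been cut. By
  Theorem~\ref{thm:compare}, the sorted run ends at the correct
  destination, and $x=y$. The two runs thus have the same last blocks,
  so any cut would have made the round productive. Therefore no block
  is cut, and the algorithm stops with the correct answer.

  There are $O(n^2)$ rounds, and each adds at most $n$ blocks, so
  there are $O(n^3)$ blocks at all times. By Lemma~\ref{lem:simulate},
  a sorted run costs $O(n^4)$ operations, and its last blocks are
  found from its profile by one scan through the blocks. In total, we
  perform $O(n^6)$ operations, which takes time $O(n^7)$.
\end{proof}

We remark that the final round also yields the profile of the true
run. Moreover, the alternation of the tickets was only used to bound
the number of visits and to count the tickets of each kind in a block.
The same algorithm therefore predicts the run on arbitrary stacks of
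$N$ even and odd tickets, for any power of two $N$, in time polynomial
in $n$ and $\log N$. All that is required is that this run ends at a
destination and that the ticket counts of a block can be computed
within such a time bound.

\end{document}
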